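# A Bézout theorem for cylindrical algebraic decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many cells a cylindrical algebraic decomposition needs when the input contains equations. Let $V\subset\mathbb R^n$ be a real algebraic set of dimension $r<n$ defined in degree $d$, and put $e=(n-r)(2^{r+1}-1)$. For fixed $n$, the smallest decomposition adapted to $V$ has $\Theta(d^e)$ cells in the worst case. The upper bound holds in every variable order, with no hypothesis on the equations. It is attained by an algorithm that is singly exponential in $n$ and doubly exponential only in $r$. For random Kostlan equations, the smallest decomposition has $\Theta(d^{e/2})$ cells on average, and $\Omega(d^{e/2})$ cells with overwhelming probability.

## 1. Introduction

**Background.** Collins [Col75] introduced cylindrical algebraic decomposition (c.a.d.) to eliminate quantifiers over the reals. Its size can be doubly exponential in the number of variables [DH88, BD07]. Inputs from applications often contain equations, and Collins proposed to use them to shrink the decomposition [Col98]. Chen [Che23] gave an algorithm that uses all the equations, by projecting varieties instead of polynomials. It performs well in experiments, but comes with no complexity bound.

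**Challenge.** How much can equations save? Consider a curve in $\mathbb R^3$ cut out by two equations of degree $d$. Its plane projection may have about $d^4$ crossings. Each crossing forces a cut of the first axis, and above each cut lie about $d^2$ points. This suggests $d^6$ cells.

A general answer meets three difficulties. The number of equations is the wrong parameter: $xy=xz=0$ has codimension one, while $x^2+y^2=0$ has real codimension two. The coordinates are prescribed, so projections may have infinite fibers. Finally, a count of complex solutions may greatly overestimate the real cells that are needed.

**Previous Results.** McCallum [McC99, McC01] justified reduced projection operators for equational constraints. England, Bradford and Davenport [EBD20] showed that the double exponent in the upper bound drops with the number of constraints. They assume primitive constraints with distinct main variables and a well-oriented input, and they use a Gröbner basis preprocessing to control degrees. Three questions remain.

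1. Is there a saving without such assumptions? Davenport, England and McCallum [DEM26] describe as elusive the goal of finding interesting classes of problems with a major improvement of the complexity bound.
2. What is the largest possible saving?
3. Is doubly exponential size typical, or a feature of constructed examples?

**Contribution.** We answer these questions. Put $e=(n-r)(2^{r+1}-1)$.

1. For sets of real dimension $r$, a c.a.d. can be computed in time doubly exponential only in $r$ (Theorem 2.3). Quantifiers ranging over such sets can be eliminated at the same cost, however often they alternate (Corollary 4.6).
2. The worst-case size of the smallest c.a.d. is $\Theta(d^e)$. We also find the exact dependence on the number of inequalities (Theorem 2.2).
3. For random equations the size is $\Theta(d^{e/2})$ on average (Theorem 2.4). So every c.a.d. algorithm has doubly exponential output on typical input.

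For $r=0$ the two orders are the Bézout number $d^n$ and the Shub–Smale average $d^{n/2}$ [SS93]. For $r=n-1$ the exponent is $2^n-1$. For $n=5$ and $r=4,3,2,1,0$ it is $31,30,21,12,5$.

**Assumptions:** We use the basic theory of semi-algebraic sets and subresultants [BPR06]. One proof uses o-minimal cell decomposition [Dri98].

**Structure of the paper.** Section 2 states the problem and the theorems, and Section 3 collects tools. Section 4 gives the worst-case upper bound and the algorithm. Section 5 proves both lower bounds. Section 6 bounds the average from above. Section 7 discusses related work and open questions.

## 2. Problem Statement

Write $\pi_k$ for the projection to the first $k$ coordinates, and $\pi$ for the map that forgets the last one.

**Definition 2.1.** The only cell of level $0$ is $\mathbb R^0$. In a **c.a.d.** of $\mathbb R^n$, each cell $S$ of level $k-1<n$ carries finitely many continuous semi-algebraic functions $\xi_1<\dots<\xi_l$. They cut $S\times\mathbb R$ into cells of level $k$, namely their graphs (**sections**) and the complementary **bands**.

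Let $\mathcal G$ be a finite set of polynomials. A c.a.d. is **adapted to** $(V,\mathcal G)$ if $V$ is a union of cells, on each of which every $g\in\mathcal G$ has constant sign. We write $\operatorname{cad}(V,\mathcal G)$ for the least number of level $n$ cells in such a c.a.d., and $\operatorname{cad}(V)$ when $\mathcal G=\varnothing$.

**Problem.** Determine the size of the smallest adapted c.a.d., in the worst case and on average, and compute a c.a.d. within the worst-case bound.

Throughout, $0\le r<n$ and
$$c=n-r,\qquad \delta=d^c,\qquad e=c\,(2^{r+1}-1).$$
Implied constants may depend on $n$, except in exponents, where they are absolute.

**Theorem 2.2 (Worst Case).** *Let $V\subset\mathbb R^n$ be the real zero set of polynomials of degree at most $d$, with $\dim V\le r$. Let $\mathcal G$ consist of $s\ge0$ polynomials of degree at most $d$. Then*
$$\operatorname{cad}(V,\mathcal G)=O\big(\delta\,(\delta^2+sd\delta)^{2^r-1}\big).$$
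*For all $d\ge 2^{r+1}$ and $s\ge 0$, some input with integer coefficients needs this many cells, up to a constant factor, in every variable order.*

**Theorem 2.3 (Algorithm).** *Given $r$ and such an input with integer coefficients and length $L$, an adapted c.a.d. satisfying this bound can be computed in*
$$L^{O(1)}\big((s+2)d\big)^{2^r n^{O(1)}}$$
*bit operations, together with a quantifier-free formula for every cell.*

A **Kostlan polynomial** is $\sum_{|\alpha|\le d}\xi_\alpha\big(\tfrac{d!}{\alpha!\,(d-|\alpha|)!}\big)^{1/2}x^\alpha$, where the $\xi_\alpha$ are independent standard Gaussians.

**Theorem 2.4 (Square Root Law).** *Let $V\subset\mathbb R^n$ be the zero set of $c$ independent Kostlan polynomials of degree $d$. There are $a,A>0$, depending only on $n$, such that for all large $d$,*
$$\mathbb E\operatorname{cad}(V)\le A\,d^{e/2},\qquad \mathbb P\big(\operatorname{cad}(V)\ge a\,d^{e/2}\big)\ge1-\exp(-a\,d^{n/2}).$$

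The event $\operatorname{cad}(V)\le N$ is a countable union of semi-algebraic sets, so it is measurable.

## 3. A Quick Review on Degrees and Kostlan Polynomials

### 3.1. Degrees

For a subfield $K\subset\mathbb C$, a **$K$-variety** is a Zariski closed subset of $\mathbb C^k$ that is defined and irreducible over $K$. The degree of a closed set is the sum of the degrees of its components over $\mathbb C$. We use three facts from [Hei83].

- $\deg(X\cap X')\le\deg X\deg X'$.
- The closure of a linear image of $X$ has degree at most $\deg X$.
- $X$ is the zero set of polynomials of degree at most $\deg X$. They can be taken over $K$ if $X$ is defined over $K$.

We also use two algorithms. Their input is a list of polynomials in $\mathbb Z[x_1,\dots,x_n]$ of degree at most $D\ge2$ and bitsize at most $\tau\ge1$.

**Theorem 3.1.**

(a) ([Chi86, Gri86]; see also [GV88].) *The $\mathbb Q$-components of their complex zero set can be computed in time polynomial in the input length and $D^{n^2}$. Each is given by a generic point, that is, a presentation $\mathbb Q(t_1,\dots,t_j)[\theta]$ of its function field with expressions for the coordinates. These have degree $D^{O(n)}$ and bitsize $\tau D^{O(n)}$.*

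(b) ([BPR06, Chapter 13].) *The sign conditions that $l$ such polynomials realize on $\mathbb R^n$ can be listed in time $\tau^{O(1)}(lD)^{O(n)}$.*

### 3.2. Kostlan Polynomials

Let $H_d$ be the space of polynomial maps $\mathbb R^n\to\mathbb R^c$ of degree at most $d$. Give it the inner product for which the Kostlan system $f$ is the standard Gaussian vector. After homogenization this inner product is $O(n+1)$-invariant [SS93].

Put $\lambda=\sqrt d$. For $g\in H_d$ with homogenization $\hat g$, and for $p\in S^n$, set
$$g_p(v)=\hat g(p+v/\lambda),\qquad v\in p^\perp\cong\mathbb R^n .$$

**Lemma 3.2.** *Let $\|\cdot\|_*$ be a fixed $C^\kappa$ norm on a fixed ball. The following hold uniformly in the points and in large $d$.*

(a) *Every moment of $\|f_p\|_*$ is bounded.*

(b) *Let $P$ be a polynomial map of bounded degree and coefficients. The element $g\in H_d$ with $g_p=P$ has bounded norm, and $\|g_q\|_*\to0$ as $\lambda\operatorname{dist}(q,\pm p)\to\infty$.*

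(c) *If $\lambda\operatorname{dist}(p_i,\pm p_j)$ is bounded below by a positive constant for $i\ne j$, then $\sum_i\|g_{p_i}\|_*^2=O(\|g\|^2)$ for all $g\in H_d$.*

*Proof.* By invariance, $g_p=\sum g_\alpha w_\alpha v^\alpha$, where the $g_\alpha$ are orthonormal coordinates of $g$, and $w_\alpha^2\le1/\alpha!$ tends to $1/\alpha!$ as $d\to\infty$. This gives (a) and the first half of (b).

Let $z=q+v/\lambda$ with $v$ complex and bounded. Let $z^\perp$ be the component of $z$ orthogonal to $p$, and put $T=\lambda|z^\perp|$. Then $|\langle z,p\rangle|^2=1+(|v|^2-T^2)/d$. In (b), $\hat g(z)$ is a bounded combination of the terms $(\lambda z^\perp)^\alpha\langle z,p\rangle^{d-|\alpha|}$, which are $O(T^{|\alpha|}\exp(-T^2/4))$. Cauchy's estimates finish (b).

Finally, $\|g\|^2$ is $\binom{d+n}{n}$ times the mean of $|\hat g(z)|^2/|z|^{2d}$ over $\mathbb{CP}^n$. On a ball of radius $\Theta(1/\lambda)$ about $p_i$, the factor $|p_i+v/\lambda|^{2d}$ is bounded. These balls have measure $\Theta(d^{-n})$ and bounded overlap, so (c) follows from Cauchy's estimates. ∎

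## 4. The Geometry of the Projection Phase

In this section $K\subset\mathbb R$ contains the input coefficients, and $Q$ is the sum of the squares of the equations of $V$. The complex zero set of these equations may have dimension larger than $r$, so we first replace it.

**Lemma 4.1.** *$V$ lies in a closed set $W\subset\mathbb C^n$ defined over $K$, with $\dim W\le r$ and $\deg W\le\delta_0:=\binom nr(2d+2)^c$.*

*Proof.* For a set $J$ of $c$ indices put $Q_\varepsilon=Q+\varepsilon\sum_{i\in J}x_i^{2d+2}$. The set
$$\{(x,\varepsilon):\varepsilon\ne0,\ \partial_iQ_\varepsilon=0\text{ for }i\in J\}$$
has finite fibers over $\varepsilon$ and the $r$ coordinates outside $J$. So its closure has dimension at most $r+1$ and degree at most $(2d+2)^c$. Its intersection $W_J$ with $\varepsilon=0$ has dimension at most $r$. Put $W=\bigcup W_J$.

Let $V$ be a manifold near $a$, and choose $J$ with $T_aV\cap\mathbb R^J=0$. Then $a$ is a strict local minimum of $Q$ on $a+\mathbb R^J$. It is therefore a limit of local minima of $Q_\varepsilon$ on that space, so $a\in W_J$. Such points are dense in $V$. ∎

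### 4.1. Delineability for a Variety

**Lemma 4.2 (Discriminant Lemma).** *Let $X\subset\mathbb C^k$ and $Y\subset\overline{\pi X}$ be varieties over a subfield of $\mathbb C$, and put $D=\deg X$. Unless $Y\times\mathbb C\subset X$, there is a closed set $\Delta(X,Y)\subsetneq Y$, defined over the same field, such that over $Y\setminus\Delta(X,Y)$ the set $X$ is a finite covering space, possibly empty. Moreover,*
$$\deg\Delta(X,Y)\le\begin{cases}(k+1)D^2&\text{if }\dim Y=\dim X,\\ 8D^2\deg Y&\text{if }\dim Y<\dim X.\end{cases}$$

We put $\Delta(X,Y)=\varnothing$ when $Y\times\mathbb C\subset X$. The absence of $\deg Y$ from the first bound is what makes degrees square, and not cube, at each drop of dimension.

*Proof.* Suppose $\dim Y=\dim X=j$, so that $Y=\overline{\pi X}$. Choose coordinates $x_I$ that form a transcendence basis for $Y$. For $i\notin I$ let $P_i(x_I,x_i)$ be the irreducible relation on $X$. It has degree at most $D$. Put
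$$h=\operatorname{lc}_{x_k}(P_k)\prod_{i\notin I,\ i<k}\partial_iP_i,\qquad \Delta=(Y\cap\{h=0\})\cup\overline{\pi(X\cap\{\partial_kP_k=0\})}.\tag{1}$$
Then $\deg h\le kD$, and $\Delta$ is a proper subset of $Y$ of the stated degree.

Where $h\neq0$, the map $X\to Y$ is finite. There $Y$ is locally contained in a holomorphic graph over $x_I$, and it equals this graph because it has pure dimension $j$. The same holds for $X$ over $Y\setminus\Delta$. So there the map is a proper local homeomorphism, hence a finite covering.

Suppose $\dim Y<\dim X$. Let $P_1,\dots,P_l$ be equations of $X$ of degree at most $D$, with $P=P_1$ not vanishing on $Y\times\mathbb C$. View them as polynomials in $x_k$ over the function field of $Y$. For some positive integer $t\le l(D+1)+1$, the polynomial $P'=\sum t^iP_i$ is nonzero, and the common roots of $P$ and $P'$ are exactly those of all the $P_i$.

Let $R$ be $PP'$ with the coefficients that vanish on $Y$ removed. Multiply $\operatorname{lc}(R)$ by the first principal subresultant coefficient of $R$ and $\partial_kR$ that does not vanish on $Y$ (or by $1$ if $\deg_{x_k}R=0$). The product has degree at most $8D^2$. Let $\Delta$ be its zero set in $Y$.

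Over $Y\setminus\Delta$, the polynomials $P,P',R$ have constant degrees, and $R$ has a constant number of distinct roots. By continuity of roots, these roots are locally disjoint continuous functions. Each is locally either always or never a root of $P$, and likewise for $P'$. Hence $\{P=P'=0\}$ is a covering of $Y\setminus\Delta$. It contains the part of $X$ over this set, and agrees with it over a dense subset. A covering map is open and $X$ is closed, so they agree everywhere. ∎

### 4.2. Delineability for Several Varieties

> **Algorithm 1: Projection**
>
> **Input:** The equations of $V$, the set $\mathcal G$, and $r$.
>
> **Output:** Finite sets $\mathcal F_k$ of $K$-varieties in $\mathbb C^k$, for $0\le k\le n$.
>
> 1. Put in $\mathcal F_n$ the components $X$ of $W$, and the components of $X\cap\{g=0\}$ for $g\in\mathcal G\cup\{Q\}$.
> 2. Apply the following rules, once to each possible argument, until nothing new appears.
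>    - (P) For $X\in\mathcal F_k$ with $k\geq 1$, put $\overline{\pi X}$ in $\mathcal F_{k-1}$.
>    - (I) For $X,X'\in\mathcal F_k$, put the components of $X\cap X'$ in $\mathcal F_k$.
>    - (D) For $X\in\mathcal F_k$ and $Y\in\mathcal F_{k-1}$ with $Y\subset\overline{\pi X}$, put the components of $\Delta(X,Y)$ in $\mathcal F_{k-1}$.

With $\nu=(n+1)(n+11)$, define
$$B_r=(n+1)\delta_0,\qquad B_{r-1}=\nu\big(B_r^2+(s+3)dB_r\big),\qquad B_{j-1}=\nu B_j^2\quad(0<j<r).$$

**Lemma 4.3.** *Algorithm 1 terminates. The total degree $D_j$ of all members of dimension at least $j$, over all levels, is at most $B_j$.*

*Proof.* Consider any finite stage. Call a member a *source* if it comes from Step 1 or is newly created by (I) or (D). Every member arises from a source by at most $n$ uses of (P), which raises neither dimension nor degree.

Step 1 contributes degree at most $\delta_0$ in dimension $r$, and at most $(s+3)d\delta_0$ in all. Any other source has smaller dimension than both arguments of its rule. Hence $D_r\le B_r$ and $D_{r+1}=0$. For $j<r$, Lemma 4.2 gives
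$$D_j\le(n+1)\Big((s+3)d\delta_0+D_{j+1}^2+(n+1)D_{j+1}^2+8D_{j+1}D_{j+2}^2\Big).$$
In the last term we used $\dim X>\dim Y\ge j+1$. Since $B_{j+2}^2\le B_{j+1}$, downward induction gives $D_j\le B_j$. In particular there are at most $B_0$ members. ∎

**Theorem 4.4.** *There is a c.a.d. $\mathfrak D$ in which every cell of level $k$ is contained in or disjoint from each member of $\mathcal F_k$. The sections over a cell $S$ consist of the real points over $S$ of those members that have finite fibers over $S$. This c.a.d. is adapted to $(V,\mathcal G)$.*

*Proof.* We use induction on $k$. Let $S$ be a cell of level $k-1$, and let $X\in\mathcal F_k$ meet $S\times\mathbb C$. By (P), $S\subset\overline{\pi X}$. Choose a minimal $Y\in\mathcal F_{k-1}$ with $S\subset Y\subset\overline{\pi X}$. By (D) and minimality, $S$ misses $\Delta(X,Y)$.

So $X$ either contains $S\times\mathbb C$ or is a finite covering over $S$. In the second case complex conjugation permutes the local sheets, so a sheet that is real at one point is real nearby. As $S$ is connected, the real points of $X$ over $S$ form finitely many disjoint continuous graphs.

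Suppose a graph of $X$ meets a graph of $X'$. By (I), the common point lies on a graph of a member contained in $X\cap X'$. By connectedness, this third graph equals both. Thus the graphs of all members are equal or disjoint, and we take them as the sections.

Finally, let a cell lie in a component of $W$. By Step 1, each $g\in\mathcal G\cup\{Q\}$ vanishes on it identically or nowhere. Since $V=W\cap\mathbb R^n\cap\{Q=0\}$, the c.a.d. is adapted. ∎

### 4.3. Counting the Cells

Multiplying the degrees of all $n$ levels would give too large a bound. We show that each dimension contributes only one factor.

**Lemma 4.5.** *$\mathfrak D$ has $O(B_0B_1\cdots B_r)$ cells.*

*Proof.* Choose one sample point in each cell, so that sample points project to sample points. For $X\subset\mathbb C^k$, let $N(X)$ count the sample points of level $k$ in $X$. Let $\rho_j$ be the supremum of $N(X)/\deg X$ over *all* $\mathbb C$-varieties $X$ of dimension $j$ and degree at most $B_j$, at all levels. Then $\rho_0\le1$. Let $X$ be such a variety with $j\ge1$, and put $Y=\overline{\pi X}$.

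*Case 1: $\dim Y=j$.* Let $\mu$ be the degree of $X\to Y$. Intersecting with the preimage of a generic linear space shows that $\mu\deg Y\le\deg X$. Take $h$ as in (1). Where $h\ne0$, the map is finite and $Y$ is smooth, so the fibers have at most $\mu$ points. Therefore
$$N(X)\le\mu N(Y)+N(X\cap\{h=0\}).$$
The last set has pure dimension $j-1$ and degree at most $nB_j\deg X\le B_{j-1}$. Hence
$$\frac{N(X)}{\deg X}\le\frac{N(Y)}{\deg Y}+B_{j-1}\rho_{j-1}.$$

*Case 2: $X=Y\times\mathbb C$.* Now $N(X)$ is $N(Y)$ plus twice the number of sample points of sections in $X$. Members of dimension at least $j-1$ give at most $B_{j-1}$ of these over each sample point of $Y$. Members of dimension $i<j-1$ give at most $B_i\rho_i$ in total. Hence
$$\frac{N(X)}{\deg X}\le3\sum_{i<j}B_i\rho_i .$$

After at most $n$ steps of Case 1 we reach Case 2. So $\rho_j\le(n+3)\sum_{i<j}B_i\rho_i$, and $\rho_j=O(B_0\cdots B_{j-1})$. Each section, at any level, adds two cells. So $\mathfrak D$ has at most $1+2\sum_{j\le r}B_j\rho_j$ cells of level $n$. ∎

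Since $B_r=O(\delta)$ and $B_j=O\big((\delta^2+sd\delta)^{2^{r-1-j}}\big)$ for $j<r$, this proves the upper bound in Theorem 2.2.

### 4.4. The Algorithm

*Proof of Theorem 2.3.* Take $K=\mathbb Q$ and $\beta=(s+2)dB_0$, so that $\beta\le((s+2)d)^{O(n2^r)}$.

*Projection.* We store generic points and compute components by Theorem 3.1(a). Substituting a generic point tests whether a polynomial vanishes on $X$. Linear algebra then gives all polynomials of a given degree, in a given set of variables, that vanish on $X$. This yields transcendence bases and the relations $P_i$ in (1).

It also yields equations of degree at most $\deg X$ for $X$ and for $\overline{\pi X}$: raise the degree until the zero set is irreducible of the right dimension. With equations and generic points we can test inclusions. In Lemma 4.2 we choose $t$ so that $P'\neq0$ has the fewest distinct roots in common with $P$. This number is read off from the subresultants of $P$, $P'$ and $PP'$ with their derivatives. The same operations compute $W$.

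By Lemma 4.3, all equations passed to Theorem 3.1(a) have degree $\beta^{O(1)}$. So an operation on data of bitsize $\tau$ takes time $\tau^{O(1)}\beta^{n^{O(1)}}$, and returns data of bitsize $\tau\beta^{n^{O(1)}}$. For a new member, the sum of level and dimension is smaller than for the arguments that produced it. The operations are therefore nested to depth $O(n)$, and the total time is $L^{O(1)}\beta^{n^{O(1)}}$.

*Lifting.* Suppose a cell $S$ of level $k-1$ is described by a formula in $\beta^{O(1)}$ polynomials of degree $\beta^{O(1)}$. Use Theorem 3.1(b) to find the members of $\mathcal F_k$ that do not contain $S\times\mathbb R$. For each, form the sum of the squares of its equations, and let $P_S$ be the product of these sums. For $y\in S$, the real roots of $P_S(y,T)$ are the values of the sections.

The Hermite form of a univariate polynomial with weight $q(T)$ has signature $\sum\operatorname{sign}q(t)$, summed over the distinct real roots $t$ [BPR06, Chapter 4]. So the number of roots below $x_k$ is the mean of the signatures for the weights $x_k-T$ and $(x_k-T)^2$. By Descartes' rule, a signature is determined by the signs of the coefficients of the characteristic polynomial.

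Collect these coefficients for all truncations of $P_S$, clearing denominators by even powers. Add $P_S$ and its coefficients. We get $\beta^{O(1)}$ polynomials of degree $\beta^{O(1)}$ whose signs determine the cell of $(y,x_k)$ over $S$. Theorem 3.1(b) lists the sign conditions that occur. The new polynomials are never projected, so degrees do not grow from level to level. There are at most $(2B_0+1)^n$ cells at each level, and the bound follows. ∎

**Corollary 4.6.** *For $k<i\le n$, let $V_i\subset\mathbb R^i$ be a real algebraic set of dimension at most $r$. Consider a formula*
$$(\mathsf Q_{k+1}x_{k+1})\cdots(\mathsf Q_nx_n)\,\psi(x_1,\dots,x_n),$$
*where $\mathsf Q_i\in\{\exists,\forall\}$ ranges over the $x_i$ with $(x_1,\dots,x_i)\in V_i$, and $\psi$ is quantifier-free in $s$ polynomials. If all polynomials have integer coefficients and degree at most $d$, the quantifiers can be eliminated in the time of Theorem 2.3.*

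*Proof.* Define $V_i\times\{0\}\subset\mathbb R^n$ by one sum of squares $q_i$. Apply Theorem 2.3 to $V=\{\prod q_i=0\}$, with $\mathcal G$ consisting of the $q_i$ and the polynomials of $\psi$. Every $V_i$ is a union of cells, and $\psi$ has constant truth value on each cell in $V_n$. So the quantifiers can be evaluated on the tree of cells. ∎

## 5. Cells That Cannot Be Avoided

### 5.1. Walls

Suppose $\pi_r$ has finite fibers on $V$, and fix any adapted c.a.d. A **$k$-wall** is the graph $x_k=h(x_1,\dots,x_{k-1})$ of a $C^1$ function on an open set, all of whose points lie in sections of level $k$.

**Lemma 5.1 (Crossing Lemma).**

(a) *A $C^1$ graph contained in $\pi_{r+1}(V)$ is an $(r+1)$-wall.*

(b) *Let $n=r+1$ and $x'=(x_1,\dots,x_{r-1})$. Suppose $V$ is locally a graph $x_r=\psi(x',x_n)$, and $\psi(x',\cdot)$ has a local minimum value $h(x')$, with $h$ of class $C^1$. Then $h$ defines an $r$-wall.*

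(c) *If $h,h'$ define $k$-walls and $\partial_{k-1}(h-h')\ne0$, then their **crossing** $\{h=h'\}$ is locally a $(k-1)$-wall.*

*Proof.* (a) The set $\pi_{r+1}(V)$ is a union of cells with finite fibers over $\mathbb R^r$, so it contains no band.

(b) Suppose $(x',h(x'))$ lies in a band. The band contains $(x',h(x')-\varepsilon)$ for small $\varepsilon>0$. The section in $V$ through the minimum point extends over these points, which contradicts minimality.

(c) Suppose a point $y$ of the crossing lies in a band. The band contains a short segment through $y$ in the direction $x_{k-1}$. Only one section over the band passes near $(y,h(y))$. So $h=h'$ on the segment near $y$, a contradiction. ∎

We iterate (c). For $1\le k\le t$, let $T_k$ be a complete binary tree with its root at level $k$ and its $2^{t-k}$ leaves at level $t$. These trees form the **forest of height $t$**, which has $2^t-1$ leaves. Put a $t$-wall on each leaf, and on each inner node the crossing of its children. An **apex** is a point $a\in\mathbb R^t$ such that $\pi_k(a)$ lies on the root wall of $T_k$ for every $k$. If all crossings satisfy the condition in (c), then every $\pi_k(a)$ lies in a section, so $\{a\}$ *is a cell*.

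The hyperplane $x_{k-1}=g$ is the crossing of $x_k=0$ and $x_k=x_{k-1}-g$. So there are linear functions $h_u$, one for each leaf $u$, for which all crossings satisfy (c). This then holds for generic $h_u$. For the leaf walls $x_t=h_u+b_u$, the root wall of $T_k$ is
$$x_k=g_k(x_1,\dots,x_{k-1})+\sum_{u\in T_k}\gamma_ub_u,\tag{2}$$
where $g_k$ and $\gamma_u\neq0$ depend only on the $h_u$.

An apex comes with a **witness** $z_u\in\mathbb R^t$ on each leaf wall. For $u\in T_k$, the first $k$ coordinates of $z_u$ are those of $a$. For $k\le l<t$, its coordinate $l+1$ is shared by all leaves with the same ancestor at level $l$. Tuples $(z_u)$ with these identifications form a vector space of dimension $2^t-1$. On it, the linear equations $x_t=h_u+b_u$ form an invertible square system.

### 5.2. The Worst Case

*Proof of the lower bound in Theorem 2.2.* Let $m=2^{r+1}-1$ and $q=\lfloor d/m\rfloor$. For $u\le m$, $i\le c$ and $p\le q$, take linear forms $\ell_{ui}$ and constants $b_{uip}$, with all coefficients algebraically independent. Let $V$ be defined by
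$$\prod_{u,p}(\ell_{ui}-b_{uip})=0,\qquad i=1,\dots,c.$$
It is a union of $r$-dimensional flats, each a graph over $\mathbb R^r$.

Index the leaves of the forest of height $r+1$ by $u$. For each $u$, the $q^c$ parallel flats $\{\ell_{ui}=b_{uip_i},\ i\le c\}$ project to walls
$$x_{r+1}=h_u+\sum_i\alpha_{ui}b_{uip_i},$$
with $h_u$ generic and $\alpha_{ui}\neq0$. The $b_{uip}$ are linearly independent over the field generated by the coefficients of the $\ell_{ui}$. By (2), different choices of one flat for each leaf give different apexes. Hence $\operatorname{cad}(V)\ge q^{cm}=\Omega(\delta^{2^{r+1}-1})$.

Now let $r,s\ge1$. Put $m'=2^r-1$ and $q'=\lfloor sd/m'\rfloor$. For each $u\le m'$ take $q'$ parallel hyperplanes $\ell'_u=b'_{up}$, with further independent coefficients. Distribute their equations as factors among $s$ polynomials of degree at most $d$, which form $\mathcal G$.

If $F$ is a flat of $V$, then $\pi_r(F\cap\{\ell'_u=b'_{up}\})$ is an $r$-wall. Indeed, suppose one of its points lies in a band $S$. The cells of $V$ over $S$ are disjoint continuous graphs, so the part of $F$ over $S$ is one cell. Some $g\in\mathcal G$ vanishes on this cell, hence on a line of $F$ lying over the direction $x_r$. But no factor of $g$ is constant on such a line.

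Use these walls in the forest of height $r$, with the flats and hyperplanes of index $u$ at the leaf $u$. As before, we get $(q^cq')^{m'}$ distinct apexes. Over each lie at least $q^c$ points of $V$, and each of these is a cell. Hence $\operatorname{cad}(V,\mathcal G)=\Omega(\delta(sd\delta)^{2^r-1})$. The larger of the two lower bounds has the required order.

The argument applies in every variable order. It uses only that finitely many nonzero polynomials in the coefficients do not vanish, so the coefficients can be chosen in $\mathbb Z$. ∎

*Remark.* The cells counted here lie in $V$. So the bound also holds for the partial decompositions of [Che23], which need not cover $\mathbb R^n$.

### 5.3. Random Input

Almost surely, the top-degree forms of $f$ have no common nonzero complex root with $x_1=\dots=x_r=0$. Then $\pi_r$ is proper on $V$ and has finite fibers.

*Proof of the lower bound in Theorem 2.4.*

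*Models.* If $c\ge2$, take the forest of height $t=r+1$ with linear functions $h_u$ as in Section 5.1, and put
$$G_u(w)=(w_{r+1}-h_u,\ w_{r+2},\dots,w_n).$$
If $c=1$, take $t=r$ and the *folds* $G_u(w)=w_r-h_u-w_n^2$, and add one extra leaf with $G_u(w)=w_n$.

Let $\Lambda$ be the space of tuples $(x_u)$ of points of $\mathbb R^n$ whose first $t$ coordinates satisfy the witness identifications. For the extra leaf, these coordinates are those of the apex. In both cases $\dim\Lambda=e$, and the last coordinate of each $x_u$ is free. The equations
$$G_u(x_u)=0\ \text{ for all }u,\qquad \partial_nG_u(x_u)=0\ \text{ for the folds}\tag{3}$$
form a square system on $\Lambda$, with a nondegenerate solution at $0$.

*Placements.* Fix disjoint closed intervals $I_u\subset[0,1]$ of positive length. A *placement* is a tuple $(p_u)\in\Lambda$ of points of the grid $[0,1]^n\cap\frac3\lambda\mathbb Z^n$, such that the last coordinate of $p_u$ lies in $I_u$. There are $\Theta(\lambda^e)$ placements, and each grid point occurs in $O(\lambda^{e-n})$ of them.

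For a grid point $p$ let $\sigma=(1,p)/|(1,p)|$, and put
$$f^p(w)=f(p+w/\lambda)\big/\langle(1,p+w/\lambda),\sigma\rangle^d.$$
This is $f_\sigma$ composed with a change of coordinates. On bounded sets, that change is within $O(1/\lambda)$, in $C^2$, of a linear map with bounded norm and inverse. So Lemma 3.2 applies to $f^p$.

Call a placement *$\theta$-good* if $\|f^{p_u}/E-G_u\|_{C^2(|w|\le1)}<\theta$ for all $u$. We fix a small $\theta$ first and a large constant $E$ afterwards.

For a $2\theta$-good placement, the system (3) with $f^{p_u}/E$ in place of $G_u$ has a unique solution near $0$. By Lemma 5.1(a),(b), each leaf of the forest carries a wall that is $C^1$-close to its model. So the solution gives an apex. If $c=1$, we lift the apex to the point of $V$ given by the extra leaf. In both cases we get a point of $\pi_{r+1}(V)$ that is a cell of every adapted c.a.d. It depends smoothly on $f$.

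*These points are distinct.* Take two different $2\theta$-good placements. For some $u$, the point $x_u\in V$ in the solution for the first differs from all other points in both solutions. Vary $f$ in a direction whose $1$-jet vanishes at all those other points. At $x_u$, let this direction shift the first component of $f^{p_u}$ with zero gradient.

To first order, the cell of the second placement does not move. The cell of the first does. Indeed it moves in the model, by (2) or directly for the extra leaf, and the Jacobian of our system is close to that of (3). So the two cells coincide only on a null set.

*Probability.* By Lemma 3.2(a), we can choose $E$ so that the symmetric event "$\|f^{p_u}\|_{C^2}<\theta E/2$ for all $u$" has probability at least $1/2$. By Lemma 3.2(b), some $g\in H_d$ of bounded norm has $\|g^{p_u}-G_u\|_{C^2}<\theta/2$ for all $u$. Translating a symmetric event by $Eg$ multiplies its Gaussian measure by at least $\exp(-\|Eg\|^2/2)$. So each placement is $\theta$-good with probability at least some constant $\gamma>0$.

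Let $\mathcal A$ be the event that at least a fraction $\gamma/2$ of the placements are $\theta$-good. Then $\mathbb P(\mathcal A)\ge\gamma/2$. By Lemma 3.2(c), a perturbation of norm at most $\varepsilon\lambda^{n/2}$ changes $f^p$ by $\theta E$ or more at only $O(\varepsilon^2\lambda^n)$ grid points. These affect a fraction $O(\varepsilon^2)$ of the placements.

So for a small constant $\varepsilon$, every $f$ within distance $\varepsilon\lambda^{n/2}$ of $\mathcal A$ has $\Omega(\lambda^e)$ placements that are $2\theta$-good. By the Gaussian isoperimetric inequality, this neighborhood has probability $1-\exp(-\Omega(\lambda^n))$. ∎

## 6. Counting Cells on Average

We now build a c.a.d. from configurations of boundedly many real points. A count of small balls will play the role of the degree. In this section, "almost surely" means for every large $d$ and almost every $f\in H_d$. The **frontier** of a nonempty semi-algebraic set is its closure minus the set, and it has smaller dimension.

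### 6.1. Patterns

Let $\mathcal J^\kappa$ be the space of Taylor coefficients of order at most $\kappa$ of maps $\mathbb R^n\to\mathbb R^c$. A **pattern** is a semi-algebraic set $\mathcal W\subset(\mathbb R^n\times\mathcal J^\kappa)^m$, for some $m$ and $\kappa$. It does not depend on $d$. It defines
$$\mathcal W(f)=\{x\in(\mathbb R^n)^m:(x_i,j^\kappa f(x_i))_{i\le m}\in\mathcal W\}.$$
Patterns are closed under Boolean operations, products, affine constraints on the points, and restriction to diagonals.

We need an interpolation that behaves well when points collide. Put $M=m(\kappa+1)$, and let $\mathcal P$ be the space of polynomial maps of degree less than $M$. Let $I_x=\prod_i\mathfrak m_{x_i}^{\kappa+1}$, where $\mathfrak m_a$ is the ideal of the point $a$. Apply the identity
$$g(z)=g(a)+\sum_l(z_l-a_l)\int_0^1\partial_lg(a+\tau(z-a))\,d\tau$$
to $g$, then to each integral, and so on. Here $a$ runs through a list containing each $x_i$ exactly $\kappa+1$ times. Dropping the last remainders leaves $R_xg\in\mathcal P$.

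This is linear in $g$ and polynomial in $x$. The components of $g-R_xg$ lie in $I_x$, and $R_x$ is the identity on $\mathcal P$. For points in a fixed ball, $R_xg$ and its first derivatives in $x$ are $O(\|g\|_{C^M})$.

**Lemma 6.1.** *Let $\mathcal W$ be a pattern.*

(a) *$\mathcal W(f)$ is partitioned by finitely many patterns, each of which almost surely defines a manifold of a fixed dimension or the empty set.*

(b) *Some pattern almost surely defines the closure of $\mathcal W(f)$.*

*Proof.* (a) Split according to which points coincide, delete repetitions, and stratify into smooth manifolds. On tuples of distinct points, $(x,f)\mapsto(x_i,j^\kappa f(x_i))_i$ is a submersion for large $d$. Apply Sard's theorem.

(b) Let $\Sigma=\{(x,P):P\in\mathcal P,\ x\in\mathcal W(P)\}$. The set $U=\{(x,f):x\in\mathcal W(f)\}$ is the preimage of $\Sigma$ under the submersion $(x,f)\mapsto(x,R_xf)$. So $\overline U$ is the preimage of $\overline\Sigma$. In a semi-algebraic family, closure commutes with taking the fiber for almost every parameter. It therefore suffices to express $(x,R_xf)\in\overline\Sigma$ by a pattern.

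Let $(x^i,P^i)\in\Sigma$ tend to $(x,P)$, and let $h\in\mathcal P$ have components in $I_x$. Write $h=\sum q_\alpha L_\alpha(x)$, where the $L_\alpha(x)$ are the products of linear polynomials that generate $I_x$. Put $h^i=\sum q_\alpha L_\alpha(x^i)$. Then $(x^i,P^i+R_{x^i}h^i)$ lies in $\Sigma$ and tends to $(x,P+h)$.

Hence $(x,R_xf)\in\overline\Sigma$ if and only if $f\equiv P \pmod{I_x}$ for some $(x,P)\in\overline\Sigma$. The ideal $I_x$ is an intersection of powers of the $\mathfrak m_{x_i}$, with exponents at most $M$ that depend only on which points coincide. So this is a semi-algebraic condition on $x$ and the jets of order less than $M$. ∎

Embed $\mathbb R^k$ in $S^k$ by $y\mapsto(1,y)/|(1,y)|$. A **cap** in $\mathbb R^k$ is the preimage of a ball of radius $1/\lambda$. The fibers of $\pi$ become half great circles. Parametrizing them by angle shows that the preimage under $\pi$ of a cap is covered by $O(\lambda)$ caps.

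**Lemma 6.2 (Local Count).** *For large $d$, the expected number of isolated points of $\mathcal W(f)$ in a product of $m$ caps is bounded independently of $d$ and the caps. The bound is uniform when $\mathcal W$ varies in a semi-algebraic family.*

*Proof.* Take a sequence of degrees, caps and patterns along which the expectation tends to infinity. For bounded $d$ the count itself is bounded, so $d\to\infty$. After passing to a subsequence, the caps fall into a fixed set of clusters. Cluster $a$ lies within $O(1/\lambda)$ of $\pm p_a$, and $\lambda\operatorname{dist}(p_a,\pm p_b)\to\infty$ for $a\ne b$.

Describe a point $x_i$ of cluster $a$ by the vector $v_i$ for which $(1,x_i)$ is proportional to $p_a+v_i/\lambda$. Then $v=(v_i)$ lies in a fixed open ball $\Omega$. Put
$$T_vf=(R_vf_{p_a})_a\in\mathcal P',$$
where $\mathcal P'$ is a product of copies of $\mathcal P$, one for each cluster. Let $N=\dim\mathcal P'$.

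We have $f(x_i)=\langle(1,x_i),p_a\rangle^df_{p_a}(v_i)$, and this identity also relates the jets. So $x\in\mathcal W(f)$ becomes a condition $(v,T_vf)\in\Sigma$. Here $\Sigma\subset\Omega\times\mathcal P'$ belongs to one family definable in the real exponential field, with $d$ among the parameters. This structure is o-minimal [Wil96].

Decompose the family into sufficiently smooth cells, and let $\Sigma_N$ be the union of the $N$-dimensional cells of $\Sigma$. Uniform finiteness and the Cauchy–Crofton formula give
$$\operatorname{vol}_N(\Sigma_N\cap\{|P|\le\rho\})=O(\rho^N)\qquad(\rho\ge1).\tag{4}$$

By Lemma 3.2(b), there are uniformly bounded linear maps $\Phi:\mathcal P'\to H_d$ with $T_v\Phi\to\mathrm{id}$ in $C^1(\Omega)$. Write $f=\Phi t+g$, with $g$ orthogonal to the image of $\Phi$. Then $t$ and $g$ are independent. The operators $T_v$ are bounded by Lemma 3.2(c), so $\|\Phi t\|=\Theta(|t|)$. Thus $t$ has density $O(\exp(-\gamma|t|^2))$ for a constant $\gamma>0$. By Lemma 3.2(a), the variable $\Gamma=1+\|v\mapsto T_vg\|_{C^1(\Omega)}$ has bounded moments.

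Fix $g$. The points of $\mathcal W(f)$ with $v\in\Omega$ correspond to the solutions $(v,P)\in\Sigma$ of
$$t=\psi(v,P):=(T_v\Phi)^{-1}(P-T_vg).$$
For almost every $t$, cells of dimension less than $N$ contain no solution. By Sard's theorem, cells of larger dimension contain no isolated solution. On $\Sigma_N$ we use the area formula, with $|D\psi|=O(\Gamma+|P|)$ and $|P|=O(\Gamma+|\psi|)$. Splitting according to the integer part $i$ of $|\psi|$ and using (4), we bound the expectation over $t$ by a constant times
$$\sum_{i\ge0}\exp(-\gamma i^2)\,(\Gamma+i)^{2N}=O(\Gamma^{2N}).$$
This has bounded mean, a contradiction. ∎

### 6.2. Delineability for Patterns

**Definition 6.3.** An **object** of level $k$ is a pattern with an affine map $\varphi:(\mathbb R^n)^m\to\mathbb R^k$, such that almost surely $X=\mathcal W(f)$ is closed and $\varphi|_X$ is proper with finite fibers. We denote the object by $X$.

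It has **weight** at most $w$ if, for every cap $D\subset\mathbb R^k$, the set $X\cap\varphi^{-1}(D)$ is almost surely covered by $O(\lambda^w)$ products of caps that do not depend on $f$.

Put $e_j=c\,2^{r-j}$. For $0\le j<k\le r+1$, the object has **type** $j$ if almost surely $\dim X\le j$, and its weight is at most $e_j+j-k$. Note that $e_j+j$ is nonincreasing in $j$.

Weights add under fiber products over $\mathbb R^k$, and do not grow on passing to closed subsets. If $\pi\circ\varphi$ is also almost surely proper with finite fibers on $X$, we say that $X$ **can be lowered**. The result has level $k-1$ and weight at most $w+1$.

**Lemma 6.4.** *Let $\mathcal X$ be a finite family of objects of level $k$, each of which has a type and can be lowered. There is a finite family $\mathcal X'$ of objects of level $k-1$, each with a type, such that almost surely the following holds. If a connected set $S\subset\mathbb R^{k-1}$ is contained in or disjoint from $\varphi(Y)$ for each $Y\in\mathcal X'$, then over $S$:*

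(a) *every $X\in\mathcal X$ is a finite covering;*

(b) *for $X,X'\in\mathcal X$, the set $X\times_{\mathbb R^k}X'$ is open in $X\times_{\mathbb R^{k-1}}X'$.*

*If $X\in\mathcal X$ has type $j<k-1$, then its lowering belongs to $\mathcal X'$, with type $j$.*

*Proof.* We first reduce (b) to (a). Let $X,X'$ have types $j\le j'$. Let $E$ consist of the points of $X\times_{\mathbb R^k}X'$ that are not interior to it in $X\times_{\mathbb R^{k-1}}X'$. By Lemma 6.1(b), $E$ is an object of level $k$, and it can be lowered. It is the frontier of a set of dimension at most $j$. So it is empty if $j=0$. Otherwise it has type $j-1$, because its weight is at most
$$2(e_j+j-k)\le e_{j-1}+(j-1)-k.$$

If $X$, $X'$ and $E$ are coverings over $S$, then $E$ is open in $X\times_{\mathbb R^{k-1}}X'$ over $S$, and (b) follows. So it suffices to achieve (a) for one object $X$ of type $j$. We then take the union of the resulting families over all $X$ and all $E$.

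*Construction.* Put $Y_0=\mathbb R^{k-1}$ and
$$j_0=k-1,\qquad j_1=\min(j,k-2),\qquad j_{t+1}=j_t-1\quad(t\ge1).$$
Given $Y_t$ of dimension at most $j_t$, put $Z_t=X\times_{\mathbb R^{k-1}}Y_t$. Partition $Y_t$ and $Z_t$ into manifolds by Lemma 6.1(a). Call a point *singular* if it lies in the closure of a piece of dimension less than $j_t$, or in the closure of the frontier of a piece. Let $Y_{t+1}\subset Z_t$ consist of:

- the singular points of $Z_t$;
- the points over singular points of $Y_t$;
- the points $z$ such that $(z,z)$ is a limit of pairs of distinct points of $Z_t$ with the same image in $Y_t$.

By Lemma 6.1(b), $Y_{t+1}$ is an object of level $k-1$. All three sets have dimension less than $j_t$, since the fibers of $Z_t\to Y_t$ are finite and frontiers drop dimension. Also $Y_1\subset X$, with equality if $j<k-1$. So $\dim Y_{t+1}\le j_{t+1}$, and the sequence reaches the empty set. Outside $Y_{t+1}$, the map $Z_t\to Y_t$ is a locally injective map of $j_t$-manifolds. By invariance of domain it is a local homeomorphism there.

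*Types.* The weight of $Y_t$ is at most $t(e_j-u)$, where $u=k-1-j$. To see that $Y_t$ has type $j_t$ for $t\geq 1$, we need
$$te_j\le2^te_j-t\quad\text{if }u=0,\qquad\quad t(e_j-u)\le2^{t-1}e_j-u-(t-1)\quad\text{if }u\ge1.$$
Both follow from $2^{t-1}\ge t$.

*Covering.* Let $t$ be the last index with $S\subset\varphi(Y_t)$. Then $S$ misses $\varphi(Y_{t+1})$. Let $x\in X$ lie over $y\in S$. For each of the finitely many $z\in Y_t$ over $y$, the map $Z_t\to Y_t$ is a local homeomorphism at $(x,z)$. By properness, every $y'\in S$ near $y$ is the image of a point of $Y_t$ near some such $z$. So exactly one point of $X$ near $x$ lies over $y'$. As $X\to\mathbb R^{k-1}$ is proper, it is a covering over $S$. ∎

### 6.3. The Average Size

*Proof of the upper bound in Theorem 2.4.*

*The decomposition.* For each $i>r$, the set $V$ with the map $(x_1,\dots,x_r,x_i)$ is an object of level $r+1$ and weight at most $c-1$. It has type $r$ and can be lowered. Lemma 6.4, applied to these $c$ objects, gives a family $\mathcal X_r$.

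Suppose $\mathcal X_k$ is constructed, with $k\ge1$. Almost surely the images of its members are closed and lie in an algebraic hypersurface of $\mathbb R^k$. Projection along almost every direction is proper with finite fibers on this hypersurface. By Fubini's theorem, one direction works almost surely for all large $d$.

Rotate $x_1,\dots,x_k$ so that this direction is the $x_k$-axis. This fixed rotation preserves caps, the properties obtained at higher levels, and the law of $V$. So we may assume that all members of $\mathcal X_k$ can be lowered, and Lemma 6.4 gives $\mathcal X_{k-1}$.

By Lemma 6.4(a),(b), the sets $\varphi(X)$ with $X\in\mathcal X_k$ form equal or disjoint continuous graphs over each cell of level $k-1$. Taking these as sections, we inductively obtain a c.a.d. of $\mathbb R^r$. Over each of its cells $S$, the set $V$ is a covering. Two local sheets agree in a given coordinate either identically or nowhere. So the sheets can be ordered lexicographically over $S$, and their projections extend the c.a.d. to one adapted to $V$. If there are $l$ sheets, it has $O(1+l)$ cells over $S$.

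*Sample points.* For $\varepsilon_1,\dots,\varepsilon_r\in(0,1/\lambda]$, we define finite families $\mathcal S_k$ of patterns with affine maps to $\mathbb R^k$. Let $\mathcal S_0$ consist of one point. Let $\mathcal S_k$ consist of:

- each $Z\in\mathcal S_{k-1}$, with the map $(\varphi_Z,0)$;
- each $X\times_{\mathbb R^j}Z$, where $X\in\mathcal X_k$ has type $j$ and $Z\in\mathcal S_j$, with each of the maps $\varphi_X$ and $\varphi_X\pm(0,\dots,0,\varepsilon_k)$.

By the last statement of Lemma 6.4, such an $X$ can be lowered to level $j$, where its weight is at most $e_j$. By induction, each member of $\mathcal S_k$ is almost surely finite, and the graph of its map is covered by $O(\lambda^{e_0+\dots+e_{k-1}})$ products of caps.

Fix $f$, and take $\varepsilon_1$, then $\varepsilon_2$, and so on, small enough. Then the images of the members of $\mathcal S_k$ meet every cell of level $k$. Indeed, a section contained in $\varphi(X)$ projects onto a cell of level $j$, which is met by induction. The shifts meet the adjacent bands, and the first item meets the bands that fill a whole cylinder. Therefore
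$$\operatorname{cad}(V)=O\Big(\liminf_{\varepsilon_1\to0}\cdots\liminf_{\varepsilon_r\to0}\ \sum_{Z\in\mathcal S_r}\big(\#Z+\#(V\times_{\mathbb R^r}Z)\big)\Big).$$

Over $\mathbb R^r$, the set $V$ has weight at most $c=e_r$. So every finite set in this sum is covered by $O(\lambda^{e_0+\dots+e_r})=O(\lambda^e)$ products of caps. By Lemma 6.2 the sum has expectation $O(\lambda^e)$, uniformly in the $\varepsilon_i$. Fatou's lemma, applied $r$ times, gives $\mathbb E\operatorname{cad}(V)=O(d^{e/2})$. ∎

## 7. Analysis

### 7.1. Connection to the Prior Work

**7.1.1. Geometric c.a.d.** Section 4 follows Chen [Che23] in projecting varieties. The lifting in Theorem 4.4 uses the arguments of Theorem 5.7 and Lemma 5.13 there: a constant number of complex points gives real sections, and intersections control joint delineability. The first of these extends a theorem of Collins. We add the degree control and the cell count. Unlike Chen's algorithm, ours uses irreducible decomposition.

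**7.1.2. Complexity bounds.** The upper exponent $2^n-1$ for hypersurfaces is known from the usual analysis of projection operators. Savings from equations appear in [EBD20], under the assumptions recalled in Section 1. Bounds that are doubly exponential only in the complex dimension are known for Gröbner bases [MR13] and real radicals [SYZ21]. The deformation in Lemma 4.1 comes from the critical point method [GV88, BPR06]. The general bound given by that method is doubly exponential in the number of quantifier alternations, so it does not imply Corollary 4.6.

**7.1.3. Random real geometry.** Forcing a local picture by a barrier function, and then applying Gaussian concentration, is due to Nazarov and Sodin [NS09]. Barriers for Kostlan polynomials appear in [GW14]. Interpolation at colliding points was used by Gass and Stecconi [GS23] and by Ancona and Letendre [AL23] to bound moments of zero counts. Section 6.1 adapts that idea. We know of no earlier average-case analysis of the smallest c.a.d. in general dimension.

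### 7.2. Future Work

Theorems 2.2 and 2.4 are sharp for fixed $n$, and we have not determined how their constants depend on $n$. The running time in Theorem 2.3 has an extra factor $n^{O(1)}$ in the exponent, and the algorithm has not been implemented. It remains open whether a c.a.d. can be computed in time nearly linear in the worst-case bound, or in expected time near $d^{e/2}$ on random input.
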